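\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Ai{{\rm Ai}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{pro}{PROPOSITION}
\newtheorem{lem}{LEMMA}
\newtheorem{thm}{THEOREM}
\newtheorem{rem}{REMARK}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the Tracy-Widom formulas for the\\
Painlev\'e XXXIV and Painlev\'e II kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\hrule\vskip .3cm
\noindent{\bf Abstract } Xu and Dai expressed the Fredholm determinant of the
Painlev\'e XXXIV kernel through a distinguished solution of the coupled
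Painlev\'e II system. We give a short proof of their theorem for the whole range
of parameters, including the existence of the solution, its regularity on the
real line and its behavior at $+\infty$. The solution is written explicitly in
terms of the determinant and one scalar function. The differential equations come
from three commutation rules, and the absence of poles from Cauchy's formula. The
formula for the Painlev\'e II kernel then follows from a rank one identity.
\vskip .3cm\noindent\hrule\vskip .8cm

\tableofcontents

\section{Introduction}

The eigenvalues of a random $n\times n$ Hermitian matrix with distribution
\begin{equation}\label{ensemble}
\mathcal Z_n^{-1}|\det M|^{2\alpha}e^{-n\,\mathrm{Tr}\,U(M)}dM,\qquad \alpha>-\tfrac12,
\end{equation}
form a determinantal process, so its gap probabilities are Fredholm determinants.
At a regular soft edge away from the origin, the large $n$ limit is governed by
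the Airy kernel. Tracy and Widom \cite{TW1} proved that its determinant on
$(s,\infty)$ equals
\begin{equation}\label{TW}
\exp\Big(-\int_s^\infty (x-s)\,y^2(x;0)\,dx\Big).
\end{equation}
Here and below, $y(x;\nu)$ is the Hastings-McLeod solution of the Painlev\'e II
($\mathrm P_2$) equation $y''=xy+2y^3-\nu$. It behaves like $\sqrt{-x/2}$ at
$-\infty$, and like $\nu/x$ at $+\infty$ (like $\Ai(x)$ if $\nu=0$).

\subsection*{Painlev\'e II and Painlev\'e XXXIV universality}

Other kernels arise when the origin is a critical point of \eqref{ensemble}. A
quadratic zero of the limiting density produces the $\mathrm P_2$ kernel
\cite{CKV}. A soft edge at the origin produces the Painlev\'e XXXIV
($\mathrm P_{34}$) kernel of Its, Kuijlaars and \"Ostensson \cite{IKO1}, to which
Wu, Xu and Zhao \cite{WXZ} added a parameter $\omega$ describing a jump of the
weight.

The analogues of \eqref{TW} for these kernels are due to Xu and Dai \cite{XD}.
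Their proof converts the determinant into a Riemann-Hilbert (RH) problem by the
method of \cite{IIKS}, and then into a model problem with two finite singular
points. It goes on to establish the solvability of that problem, to extract a
Garnier system from it, and to analyze it by steepest descent with one global and
two local parametrices. For $\alpha=0$, the same system was obtained by Claeys and
Doeraene \cite{CD}, also from a RH problem. It was later reached from ensembles of
finite size in \cite{LC,WX}.

In this paper we prove the formulas of \cite{XD} without setting up any new RH
problem and without steepest descent. We start from the earlier facts about the
kernels that are also taken as known in \cite{XD}, and we use no result proved in
that paper. We do not treat its large gap expansions or its asymptotics as
$x\to-\infty$, which are separate results.

Our tools are classical. The commutators come from Tracy and Widom
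\cite{TW1,TW2,TW3}, and we arrange them as in the dressing method of Zakharov and
Shabat \cite{ZS}. The principle that the second logarithmic derivative of a
determinant changes a Schr\"odinger potential belongs to Gelfand-Levitan theory;
see Dyson \cite{Dyson}, and \cite{CGRT,KN} for recent work close to our setting.
Two observations make these tools sufficient here. First, the equation for the
second Painlev\'e function is just the dressed Lax equation evaluated at the
origin. Second, the kernel reproduces a space of entire functions that does not
depend on $\omega$, and this excludes zeros of the determinant even for complex
$\omega$.

\subsection{Definition of the $\mathrm P_{34}$ and $\mathrm P_2$ kernels}

Throughout, $\alpha>-\frac12$, $\omega\in\C\setminus(-\infty,0)$ and $t\in\R$. A
prime denotes $\partial/\partial t$, powers are principal, and
\[
\theta(z)=\tfrac23z^{3/2}+tz^{1/2},\qquad \sigma_3=\mathrm{diag}(1,-1),\qquad
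\rho(\lambda)=\begin{cases}|\lambda|^{2\alpha},&\lambda<0,\\
0,&\lambda=0,\\ \omega\lambda^{2\alpha},&\lambda>0.\end{cases}
\]
Let $\Sigma_1,\dots,\Sigma_4$ be the rays
$\arg z=0,\frac{2\pi}3,\pi,-\frac{2\pi}3$, oriented from left to right. Let
$\Omega_j$ be the sector that follows $\Sigma_j$ counterclockwise.

\medskip\noindent\textbf{RH problem for $\Psi$:}
\begin{itemize}
\item[(a)] $\Psi(z)$ is analytic off the rays, and $\Psi_+=\Psi_-J_j$ on
$\Sigma_j$, where
\[
J_1=\begin{pmatrix}1&\omega\\0&1\end{pmatrix},\quad
J_2=\begin{pmatrix}1&0\\e^{2\pi i\alpha}&1\end{pmatrix},\quad
J_3=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
J_4=\begin{pmatrix}1&0\\e^{-2\pi i\alpha}&1\end{pmatrix};
\]
\item[(b)] $\Psi(z)=z^{-\sigma_3/4}\frac1{\sqrt2}
\left(\begin{smallmatrix}1&i\\i&1\end{smallmatrix}\right)
\big(I+O(z^{-1/2})\big)e^{-\theta(z)\sigma_3}$ uniformly as $z\to\infty$;
\item[(c)] as $z\to0$, $\Psi(z)=O(|z|^{-|\alpha|})$, to be read as $O(\ln|z|)$ if
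$\alpha=0$, and the first column is $O(|z|^\alpha)$ in $\Omega_1\cup\Omega_4$.
\end{itemize}

A solution is unique up to a unit lower triangular factor on the left, which has
no effect on the kernel below. The next result is from \cite{IKO1,IKO2} and, in
this generality, from \cite[Theorem 2 and Section 2]{WXZ}.

\begin{pro}\label{known}
The RH problem for $\Psi$ is solvable for every real $t$, and the solution can be
chosen so that
\begin{equation}\label{laxPsi}
\Psi'=\begin{pmatrix}0&i\\-i(z+t+2u)&0\end{pmatrix}\Psi,\qquad
z\,\partial_z\Psi=\begin{pmatrix}u'/2&i(z-u)\\ *&-u'/2\end{pmatrix}\Psi .
\end{equation}
The entry $*$ will not be needed. The function $u(t)=u(t;2\alpha,\omega)$ is
analytic on $\R$, solves the $\mathrm P_{34}$ equation
$2uu''-u'^2+4\alpha^2=4u^2(t+2u)$, and satisfies
\begin{equation}\label{uasy}
u(t)=\alpha t^{-1/2}-\alpha^2t^{-2}+O(t^{-7/2}),\qquad t\to+\infty .
\end{equation}
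\end{pro}

Let $(\psi_1,\psi_2)^T$ equal $\omega^{1/2}\Psi_+(\lambda)(1,0)^T$ for $\lambda>0$,
and $\Psi_+(\lambda)(e^{-\pi i\alpha},e^{\pi i\alpha})^T$ for $\lambda<0$. The
$\mathrm P_{34}$ kernel is
\begin{equation}\label{K34}
K^{P34}_{\alpha,\omega}(\lambda,\xi;t)
=\frac{\psi_2(\lambda)\psi_1(\xi)-\psi_1(\lambda)\psi_2(\xi)}{2\pi i(\lambda-\xi)} .
\end{equation}

As in \cite{XD}, we introduce the $\mathrm P_2$ kernel with parameter
$\nu>-\frac12$ through its even and odd parts, which were identified by Claeys and
Kuijlaars \cite{CK}. For $\lambda,\xi>0$ and $\alpha=\frac\nu2-\frac14$,
\begin{equation}\label{K2}
\begin{split}
K^{P2}_\nu(\lambda,\pm\xi;t)&=K^{P2}_\nu(-\lambda,\mp\xi;t)\\
&=2^{2/3}\sqrt{\lambda\xi}\,
\big(K^{P34}_{\alpha,0}\pm K^{P34}_{\alpha+\frac12,0}\big)
(-2^{2/3}\lambda^2,-2^{2/3}\xi^2;-2^{-1/3}t).
\end{split}
\end{equation}
(The Jacobian factor $2^{2/3}$ and the sign under reflection follow \cite{CK}.
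They are misprinted in the preprint of \cite{XD}.) For this kernel only, we also
use the known relation
\begin{equation}\label{HM}
t+2u(t;2\alpha,0)=p_0(t)^2+p_0'(t),\qquad
p_0(t)=-2^{1/3}y(-2^{1/3}t;2\alpha+\tfrac12);
\end{equation}
see \cite[Section 2]{WXZ} and \cite[Chapters 5 and 11]{FIKN}.

\section{Statement of results}

\subsection{A solution of the coupled Painlev\'e II system}

The coupled $\mathrm P_2$ system, which goes back to Sasano \cite{Sasano}, is
\begin{equation}\label{system}
\begin{aligned}
v_{1x}&=2v_1w_1,&\qquad w_{1x}&=2(v_1+v_2)+x-w_1^2,\\
v_{2x}&=2v_2w_2+2\alpha,& w_{2x}&=2(v_1+v_2)+x-s-w_2^2 .
\end{aligned}
\end{equation}
Its Hamiltonian is
\[
H=-(v_1+v_2)^2-(v_1+v_2)x+v_1w_1^2+v_2w_2^2+sv_2+2\alpha w_2 .
\]
Elimination of $w_1$ and $w_2$ gives the coupled $\mathrm P_2$ equations
\begin{equation}\label{second}
\begin{aligned}
2v_1v_{1xx}-v_{1x}^2&=4v_1^2\,(2v_1+2v_2+x),\\
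2v_2v_{2xx}-v_{2x}^2+4\alpha^2&=4v_2^2\,(2v_1+2v_2+x-s).
\end{aligned}
\end{equation}
The three theorems below are Theorems 1--3 of \cite{XD}, with slightly smaller
error terms in the first.

\begin{thm}\label{thm1}
Let $\alpha>-\frac12$, $\omega\in\C\setminus(-\infty,0)$ and $s\in\R$. The system
\eqref{system} has a solution in which $v_1,v_2$ are analytic on the whole real
line and $w_1,w_2$ are meromorphic there. In particular, $v_1,v_2$ solve
\eqref{second}. As $x\to+\infty$,
\begin{align}
v_1&=\frac{\rho(s)}{2^{4\alpha+2}\pi}\,x^{-2\alpha-\frac12}e^{-\frac43x^{3/2}}
\Big(1+\frac{\alpha s}{x}+O(x^{-3/2})\Big),\label{v1asy}\\
v_2&=\frac{\alpha}{\sqrt{x-s}}-\frac{\alpha^2}{(x-s)^2}+O(x^{-7/2}),\label{v2asy}\\
w_1&=-\sqrt x+O(x^{-1}),\qquad
w_2=-\sqrt{x-s}-\frac{\alpha+\frac14}{x-s}+O(x^{-5/2}),\label{wasy}\\
H&=-2\alpha\sqrt{x-s}-\frac{\alpha^2}{x-s}+O(x^{-5/2}).\label{Hasy}
\end{align}
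The functions $v_1,v_2$ are real-valued if $\omega\ge0$ or $s\le0$.
\end{thm}

In the remaining case, $s>0$ and $\omega\notin\R$, formula \eqref{v1asy} shows that
$v_1$ cannot be real.

\subsection{Tracy-Widom formulas}

The main theorem concerns the operator $K^{P34}_{\alpha,\omega,s}$ on
$L^2(s,\infty)$ with kernel \eqref{K34}.

\begin{thm}\label{thm2}
Let $\alpha>-\frac12$, $\omega\in\C\setminus(-\infty,0)$ and $s,t\in\R$. Then
$K^{P34}_{\alpha,\omega,s}$ is of trace class, and the solution in Theorem
\ref{thm1} satisfies
\begin{equation}\label{main}
\det[I-K^{P34}_{\alpha,\omega,s}]
=\exp\Big(-\int_t^\infty\big(v_1(r+s)+v_2(r+s)-u(r)\big)(r-t)\,dr\Big).
\end{equation}
\end{thm}

Next, let $K^{P2}_{\nu,s}$ be the operator on $L^2(-s,s)$ with kernel \eqref{K2}.

\begin{thm}\label{thm3}
Let $\nu>-\frac12$, $s>0$, $t\in\R$ and $\hat s=-2^{2/3}s^2$. Take $w_2$ from
Theorem \ref{thm1} with $\alpha=\frac\nu2-\frac14$, $\omega=0$ and $\hat s$ in place
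of $s$. Then $w_2$ has no real poles, and
\begin{equation}\label{mainP2}
\det[I-K^{P2}_{\nu,s}]=\exp\Big(-\int_{-\infty}^t
\big(y^2(r;\nu)-2^{-2/3}w_2^2(\hat s-2^{-1/3}r)\big)(r-t)\,dr\Big).
\end{equation}
\end{thm}

Section \ref{sec:phi} expresses the kernel through a scalar function $\phi$ and
finds its behavior for large $t$. Section \ref{sec:det} shows that the determinant
never vanishes. Section \ref{sec:lax} derives a Lax pair for $(I-K)^{-1}\phi$, and
the three theorems are deduced in Section \ref{sec:proofs}.

\section{The scalar wave function}\label{sec:phi}

\subsection{Scalar form of the kernel}

Define $Y(z)$ to be $\Psi z^{-\alpha\sigma_3}$ in $\Omega_1\cup\Omega_4$,
$\Psi J_2z^{-\alpha\sigma_3}$ in $\Omega_2$, and
$\Psi J_4^{-1}z^{-\alpha\sigma_3}$ in $\Omega_3$. Since
$J_4J_3J_2=\left(\begin{smallmatrix}e^{2\pi i\alpha}&1\\
0&e^{-2\pi i\alpha}\end{smallmatrix}\right)$, the only jump of $Y$ is
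\begin{equation}\label{Yjump}
Y_+=Y_-\begin{pmatrix}1&\rho\\0&1\end{pmatrix}\qquad\text{on }\R\setminus\{0\}.
\end{equation}
Let $A$ and $B$ be the columns of $Y$. By (c), $A$ has at most a pole at $0$ and is
bounded near $0$ in $\Omega_1$, so $A$ is entire. Also $B=o(1/|z|)$ at $0$, and
$\det Y=1$ by Liouville's theorem. Put
\[
m(z)=(1+|z|)^{-\frac34-\alpha}e^{-\Re\theta(z)} .
\]
For large $z\in\Omega_2\cup\Omega_3$ we have $\Re\theta\le0$. Hence (b) gives, for
fixed $t$,
\begin{equation}\label{AB}
|A(z)|\le C(1+|z|)\,m(z)\quad(z\in\C),\qquad
m(z)|B(z)|\le C|z|^{-1/2}\quad(|z|\ge1).
\end{equation}

Set $\phi=A_1/\sqrt{2\pi}$ and $\Theta=\lambda\partial_\lambda+\alpha$. By
\eqref{laxPsi}, we have $\phi'=iA_2/\sqrt{2\pi}$ and
\begin{equation}\label{lax}
\phi''=(\lambda+t+2u)\phi,\qquad \Theta\phi=(\lambda-u)\phi'+\tfrac12u'\phi .
\end{equation}
The $t$-derivative of the second equation is
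\begin{equation}\label{lax2}
\Theta\phi'=\big((\lambda-u)(\lambda+t+2u)+\tfrac12u''\big)\phi-\tfrac12u'\phi' .
\end{equation}
Since $(\psi_1,\psi_2)^T=\rho^{1/2}A$, the kernel \eqref{K34} equals
$\rho(\lambda)^{1/2}k(\lambda,\xi)\rho(\xi)^{1/2}$, where
\begin{equation}\label{k}
k(\lambda,\xi)=\frac{\det(A(\lambda),A(\xi))}{2\pi i(\xi-\lambda)}
=\frac{\phi(\lambda)\phi'(\xi)-\phi'(\lambda)\phi(\xi)}{\lambda-\xi}
\end{equation}
is symmetric and entire. Apply \eqref{lax} and \eqref{lax2} to the last numerator,
and note that the denominator is homogeneous of degree one. This gives
\begin{align}
k'(\lambda,\xi)&=-\phi(\lambda)\phi(\xi),\label{kt}\\
(\Theta_\lambda+\Theta_\xi+1)k(\lambda,\xi)
&=\phi'(\lambda)\phi'(\xi)-(\lambda+\xi+t+u)\phi(\lambda)\phi(\xi).\label{kTheta}
\end{align}

\subsection{Asymptotics of $\phi$ as $t\to+\infty$}

With $\kappa=\sqrt{\lambda+t}$, let
\begin{equation}\label{g}
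g(\lambda,t)=\frac{e^{-\frac23\kappa^3}}{2\sqrt{\pi\kappa}\,(\kappa+\sqrt t)^{2\alpha}},
\qquad\text{so that}\qquad
\frac{g'}g=-\kappa-\frac1{4\kappa^2}-\frac{\alpha}{\kappa\sqrt t}.
\end{equation}

\begin{lem}\label{lem:asy}
For each $L>0$, as $t\to+\infty$ and uniformly for $\lambda\ge-L$,
\[
\phi=g\,\big(1+O(t^{-3/2})\big),\qquad \phi'/\phi=g'/g+O(t^{-5/2}).
\]
\end{lem}

\begin{proof}
We construct a solution $f$ of the first equation in \eqref{lax} with this
behavior, by the Liouville-Green method \cite[Chapter 6]{Olver}, and then show that
$f=\phi$.

Let $\Re\lambda>-L-1$, $|\Im\lambda|<1$ and $t\ge T$, with $T$ large. By \eqref{g}
and \eqref{uasy}, we have uniformly
\[
\delta:=\lambda+t+2u-g''/g=O(t^{-2}),\qquad \Re(g'/g)\le-|\kappa|/2 ,
\]
and $|\kappa|$ increases with $t$. The function $f=gn$ solves
$f''=(\lambda+t+2u)f$ provided that
\[
n(t)=1+\int_t^\infty\Big(\int_r^\infty
\frac{g(\tau)^2}{g(r)^2}\,\delta(\tau)n(\tau)\,d\tau\Big)dr .
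\]
The inner integral is $O(r^{-2}|\lambda+r|^{-1/2}\sup|n|)$. So for large $T$,
iteration yields a bounded solution $n$, analytic in $\lambda$, with
$n=1+O(t^{-1}|\kappa|^{-1})$ and $n'=O(t^{-5/2})$. By Cauchy's estimate,
$\partial_\lambda n=O(t^{-3/2})$ for $\lambda>0$.

Fix $\lambda>0$ and put $\hat f=\Theta f-(\lambda-u)f'-\frac12u'f$. The equation
for $f$ implies
\[
\hat f''-(\lambda+t+2u)\hat f=\big(2(t+3u)u'+u-\tfrac12u'''\big)f .
\]
The same identity holds for $\phi$, and $\hat\phi=0$. So the bracket on the right
vanishes, and $(\hat f/f)'=c/f^2$ with $c$ independent of $t$. On the other hand,
$(\partial_\lambda-\partial_t)\ln g=O(1/t)$ and $uf'/f\to-\alpha$, so
\[
\hat f/f=\lambda(\partial_\lambda-\partial_t)\ln f+\alpha+uf'/f-\tfrac12u'
=-\tfrac12u'+o(1).
\]
As $u\to0$, the mean of $\hat f/f$ over $[t,t+1]$ tends to zero. Since
$f^{-2}\sim g^{-2}\to+\infty$, this forces first $c=0$ and then $\hat f=0$.

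Now fix $t\ge T$. By \eqref{lax} and \eqref{lax2}, the vectors
$\lambda^\alpha(f,f')$ and $\lambda^\alpha(\phi,\phi')$ solve the same traceless
linear system in $\lambda>0$. Both tend to zero as $\lambda\to+\infty$, so their
constant Wronskian vanishes and they are proportional. Finally, $f$ and $\phi$ are
both asymptotic to
$(2\sqrt\pi)^{-1}\lambda^{-\frac14-\alpha}e^{-\theta(\lambda)}$, by \eqref{g} and
(b). Thus $f=\phi$ for $\lambda>0$, and by analyticity for $\lambda\ge-L$.
\end{proof}

In particular, \eqref{kt} integrates to
\begin{equation}\label{kint}
k(\lambda,\xi)=\int_t^\infty\phi(\lambda,r)\phi(\xi,r)\,dr,\qquad\lambda,\xi\in\R .
\end{equation}

\section{The Fredholm determinant}\label{sec:det}

Fix $s\in\R$. Let $\cL=L^2((s,\infty),|\rho|\,d\lambda)$, with norm $\|\cdot\|$, and
define a bilinear form and an operator by
\[
\ip fh=\int_s^\infty fh\,\rho\,d\lambda,\qquad (Kf)(z)=\ip{k(z,\cdot)}f .
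\]
Then $\ip{Kf}h=\ip f{Kh}$. For $t$ in a small complex disc about a real point $t_0$,
Gronwall's inequality for \eqref{lax} gives
$|\phi|+|\phi'|\le Ce^{C\sqrt{|\lambda|}}|A(\lambda,t_0)|$. So $\phi$ is an analytic
$\cL$-valued function of $t$. By Lemma \ref{lem:asy}, the integral \eqref{kint} of
rank one operators converges in the trace norm $\|\cdot\|_1$, and
\begin{equation}\label{small}
\|\phi\|+\|\phi'\|=O(e^{-t}),\qquad \|K\|_1=O(e^{-2t}),\qquad t\to+\infty .
\end{equation}
Thus $K$ is of trace class on $\cL$ and analytic in $t$.

Multiplication by $\rho^{1/2}$ embeds $\cL$ isometrically in $L^2(s,\infty)$. It
carries $K$ to $K^{P34}_{\alpha,\omega,s}$, which vanishes on the orthogonal
complement of the image. So the latter operator is of trace class as well, and
\[
D(t):=\det(I-K)=\det[I-K^{P34}_{\alpha,\omega,s}] .
\]

\subsection{Vanishing lemma}

For fixed $t$, let $\cH$ be the space of entire functions that are $O(m(z))$ on
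$\C$. It does not depend on $\omega$, and it is preserved by
$E\mapsto E^*(z)=\overline{E(\bar z)}$. We claim that
\begin{equation}\label{kbound}
|k(z,\xi)|\le Ce^{-\xi}m(z),\qquad z\in\C,\quad\xi\ge s .
\end{equation}
If $|z-\xi|\ge1$, then $1+|z|\le(2+|\xi|)|z-\xi|$, and \eqref{AB} gives
$|k|\le C(2+|\xi|)^2m(\xi)m(z)$. The maximum principle extends this to
$|z-\xi|<1$ with an extra factor $e^{C\sqrt{1+|\xi|}}$, which bounds the ratio of
any two values of $m$ on that disc. The decay of $m(\xi)$ now gives \eqref{kbound}.
In particular, $K$ maps $\cL$ into $\cH$.

The next argument imitates the usual proof that Hankel determinants of a positive
weight are nonzero, with $\cH$ in place of the polynomials. It replaces the matrix
vanishing lemmas of \cite{IKO1,XD}.

\begin{lem}\label{lem:van}
For $E,G\in\cH$ and $z\in\C$,
\begin{equation}\label{repr}
\int_\R k(z,\xi)E(\xi)\rho(\xi)\,d\xi=E(z),\qquad
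\int_\R E\,(G-KG)\,\rho\,d\lambda=\int_{-\infty}^sEG\,\rho\,d\lambda .
\end{equation}
Moreover, $D(t)\ne0$ for every real $t$.
\end{lem}

\begin{proof}
Let $z\notin\R$ and $h(\xi)=E(\xi)\det(A(z),B(\xi))$. This function is analytic off
$\R$. It is $O(|\xi|^{-1/2})$ at infinity by \eqref{AB}, it is $o(1/|\xi|)$ at the
origin, and $h(z)=E(z)$. By \eqref{Yjump} and \eqref{k}, its jump across $\R$ is
$2\pi i(\xi-z)k(z,\xi)E(\xi)\rho(\xi)$. The first identity is therefore Cauchy's
formula for $h$.

The function $m^2|\rho|$ is integrable on $\R$, being $O(|\lambda|^{-3/2})$ at
$-\infty$. So the first identity extends to real $z$ by dominated convergence.
Together with \eqref{kbound} and Fubini's theorem, it gives
$\int_\R E\,(KG)\,\rho\,d\lambda=\ip EG$, which is the second identity.

Suppose that $f=Kf$ in $\cL$. Then $G=Kf$ lies in $\cH$ and satisfies $G=KG$ on
$\C$. Taking $E=G^*$, we get
\begin{equation}\label{definite}
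\int_{-\infty}^s|G|^2\rho\,d\lambda=0 .
\end{equation}
If $G\not\equiv0$, the left side has the form $a+\omega b$ with $a>0$ and $b\ge0$.
This is nonzero because $\omega\notin(-\infty,0)$. Hence $G\equiv0$ and $f=0$, so
$1$ is not an eigenvalue of $K$.
\end{proof}

\subsection{Differential identity}

Let $\cS$ be the space of entire functions which, with all their derivatives, decay
faster than any power as $\lambda\to+\infty$. It contains $\phi$, $\phi'$ and $\cH$,
and it is preserved by $\Theta$ and by multiplication by $\lambda$. By Lemma
\ref{lem:van}, $I-K$ is a bijection of $\cS$: one solves $f=h+Kf$ in $\cL$, and the
right side then extends $f$ to $\C$. Define
\begin{equation}\label{defQ}
Q=(I-K)^{-1}\phi,\qquad R=(I-K)^{-1}k(\cdot,s),\qquad
\sigma=\ip\phi Q,\qquad V=u-\sigma' .
\end{equation}
All four are analytic in $t\in\R$. For $Q$ and $R$ this holds both in $\cL$ and at
each point $\lambda$, since $k(\lambda,\cdot)\in\cL$ is analytic in $t$ by
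\eqref{kt}. From \eqref{kt} we also obtain
\begin{equation}\label{diffid}
D'/D=-\mathrm{tr}\big((I-K)^{-1}K'\big)=\sigma .
\end{equation}

\section{Lax pair for $Q$}\label{sec:lax}

Passing from $\phi$ to $Q$ preserves \eqref{lax}, except that $u$ becomes $V$ and
one boundary term appears.

\begin{pro}\label{pro:lax}
For all $\lambda\in\C$ and $t\in\R$,
\begin{align}
Q''&=(\lambda+t+2V)Q,\label{Q1}\\
\Theta Q&=(\lambda-V)Q'+\tfrac12V'Q+s\rho(s)Q(s)R,\label{Q2}\\
R'&=-Q(s)Q.\label{R1}
\end{align}
\end{pro}

\begin{proof}
We use three commutation rules:
\begin{align}
(I-K)f'&=\big((I-K)f\big)'-\ip\phi f\phi,\label{c1}\\
(I-K)\lambda f&=\lambda(I-K)f+\ip{\phi'}f\phi-\ip\phi f\phi',\label{c2}\\
(I-K)\Theta f&=\Theta(I-K)f+\ip{\phi'}f\phi'-\ip\phi f\lambda\phi
-\ip{\phi''-u\phi}f\phi\notag\\
&\qquad+s\rho(s)f(s)k(\cdot,s).\label{c3}
\end{align}
The first is \eqref{kt}. We apply it to $f=Q,Q',R$, and it shows in passing that
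$Q',Q'',R'\in\cS$. The other two hold for every $f\in\cS$, the second by \eqref{k}.
For the third, note that $\xi\rho(\xi)$ is locally absolutely continuous, also at
$\xi=0$, with derivative $(2\alpha+1)\rho(\xi)$. Integration by parts gives
\[
(K\Theta f)(\lambda)=-\ip{(\Theta_\xi+1)k(\lambda,\cdot)}f-s\rho(s)f(s)k(\lambda,s).
\]
Now \eqref{c3} follows from \eqref{kTheta}, because
$(\xi+t+u)\phi(\xi)=\phi''(\xi)-u\phi(\xi)$.

Put $\mu=\ip{\phi'}Q$ and $\beta=\ip\phi{Q'}$. By \eqref{c1},
\begin{equation}\label{Qp}
(I-K)Q'=\phi'-\sigma\phi .
\end{equation}
Pairing this with $Q$ gives $\beta=\mu-\sigma^2$. Since $\sigma'=\mu+\beta$, we have
$2\mu=\sigma'+\sigma^2$. Next, \eqref{c1} and \eqref{c2} give
\[
(I-K)Q''=\phi''-\sigma\phi'-(\sigma'+\beta)\phi,\qquad
(I-K)\lambda Q=\lambda\phi-\sigma\phi'+\mu\phi .
\]
The difference is $(t+2u-2\sigma')\phi=(t+2V)\phi$, which proves \eqref{Q1}.

Let $Z=\Theta Q-s\rho(s)Q(s)R$. From \eqref{c3}, \eqref{lax}, \eqref{c2} and
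\eqref{Qp},
\begin{align*}
(I-K)Z&=(\lambda-u+\mu)\phi'-\sigma\lambda\phi
+\big(\tfrac12u'+u\sigma-\ip{\phi''}Q\big)\phi,\\
(I-K)\lambda Q'&=(\lambda-\beta)\phi'-\sigma\lambda\phi+\ip{\phi'}{Q'}\phi .
\end{align*}
We subtract, and use
$\ip{\phi''}Q+\ip{\phi'}{Q'}=\mu'=\frac12\sigma''+\sigma\sigma'$. The result is
\[
(I-K)(Z-\lambda Q')=-V(\phi'-\sigma\phi)+\tfrac12V'\phi
=(I-K)\big(-VQ'+\tfrac12V'Q\big),
\]
which proves \eqref{Q2}.

Finally, $\ip\phi R=\ip Q{k(\cdot,s)}=Q(s)-\phi(s)$. So \eqref{c1} and \eqref{kt}
give $(I-K)R'=-Q(s)\phi$, which is \eqref{R1}.
\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm3}}\label{sec:proofs}

\subsection{The coupled Painlev\'e II system: proof of Theorem \ref{thm1}}

We first let $t\to+\infty$. By \eqref{small} and \eqref{Qp},
\begin{equation}\label{sigmasmall}
\|Q\|+\|Q'\|=O(e^{-t}),\qquad \sigma,\sigma'=O(e^{-2t}),\qquad D\to1 .
\end{equation}
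For fixed real $\lambda$, Lemma \ref{lem:asy} and \eqref{kint} give
$\|k(\lambda,\cdot)\|=O(g(\lambda,t)e^{-t})$. Evaluating $Q=\phi+KQ$,
$Q'=\phi'-\sigma\phi+KQ'$ and $R=k(\cdot,s)+KR$ at $\lambda$, we find
\begin{equation}\label{Qasy}
Q=g\,\big(1+O(t^{-3/2})\big),\qquad Q'/Q=g'/g+O(t^{-5/2}),\qquad R\to0 .
\end{equation}

Now define, as functions of $x=s+t$,
\begin{equation}\label{solution}
v_1=\rho(s)Q(s)^2,\qquad v_2=V-v_1,\qquad
w_1=\frac{Q'(s)}{Q(s)},\qquad w_2=\frac{Q'(0)}{Q(0)} .
\end{equation}
The $v_i$ are analytic on $\R$. The $w_i$ are meromorphic, since the denominators
are not identically zero by \eqref{Qasy}.

\medskip\noindent\emph{The equations.} The equation for $v_1$ in \eqref{system} is
immediate. Those for $w_1$ and $w_2$ are \eqref{Q1} at $\lambda=s$ and $\lambda=0$.
For the remaining one, observe that
\[
sR(0)=Q'(0)Q(s)-Q(0)Q'(s).
\]
Indeed, both sides have derivative $-sQ(0)Q(s)$ by \eqref{R1} and \eqref{Q1}, and
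both tend to zero by \eqref{Qasy}. So \eqref{Q2} at $\lambda=0$ reads
\[
\alpha Q(0)=-VQ'(0)+\tfrac12V'Q(0)+v_1Q'(0)-\tfrac12v_1'Q(0)
=-v_2Q'(0)+\tfrac12v_2'Q(0).
\]
This is $v_{2x}=2v_2w_2+2\alpha$.

\medskip\noindent\emph{The asymptotics.} By \eqref{Qasy} and \eqref{g},
\[
v_1=\frac{\rho(s)\,e^{-\frac43x^{3/2}}}{4\pi\sqrt x\,(\sqrt x+\sqrt{x-s})^{4\alpha}}
\big(1+O(x^{-3/2})\big),
\]
which expands to \eqref{v1asy}. The same two formulas give \eqref{wasy}. Since
$v_2-u=-\sigma'-v_1$ is exponentially small, \eqref{uasy} gives \eqref{v2asy}. Up
to exponentially small terms, $H=v_2(w_2^2-t)-v_2^2+2\alpha w_2$. Here
$w_2^2-t=(2\alpha+\frac12)t^{-1/2}+O(t^{-2})$, and \eqref{Hasy} follows.

\medskip\noindent\emph{Reality.} By \eqref{kbound}, $R\in\cH$. Taking $G=R$ in
\eqref{repr}, we get
\[
\int_{-\infty}^sER\,\rho\,d\lambda=E(s)\qquad\text{for all }E\in\cH ;
\]
compare \cite{BS} for polynomial ensembles. If $\omega\ge0$ or $s\le0$, then $\rho$
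is real on $(-\infty,s)$, so $R^*$ has the same property. Hence $G=R-R^*$ satisfies
\eqref{definite} and vanishes. It follows that $Q(s)^2=-R'(s)$ is real. So are
$v_1$, $w_1$ and $V=\frac12(w_1'+w_1^2-x)$, and therefore $v_2$. \qed

\begin{rem}
The functions \eqref{solution} are the ones constructed in \cite{XD}, although the
proofs here do not need this. The $(1,1)$ entry of the model solution in \cite{XD}
is a constant multiple of $\lambda^\alpha Q(\lambda)$, and it solves \eqref{Q1} with
$v_1+v_2$ in place of $V$. So the sums $v_1+v_2$ agree. In both constructions,
$v_1$ is the square of the decaying solution of \eqref{Q1} at $\lambda=s$,
normalized by \eqref{v1asy}.
\end{rem}

\subsection{The $\mathrm P_{34}$ kernel: proof of Theorem \ref{thm2}}

By \eqref{diffid}, \eqref{sigmasmall} and an integration by parts,
\begin{equation}\label{Dint}
D(t)=\exp\Big(-\int_t^\infty\sigma(r)\,dr\Big)
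=\exp\Big(\int_t^\infty(r-t)\,\sigma'(r)\,dr\Big).
\end{equation}
Since $\sigma'(r)=u(r)-v_1(r+s)-v_2(r+s)$, this is \eqref{main}. \qed

\subsection{The $\mathrm P_2$ kernel: proof of Theorem \ref{thm3}}

Let $\omega=0$, and let a tilde indicate that $\alpha$ is replaced by
$\alpha+\frac12$. Then $\tilde\rho=-\lambda\rho$, and we can follow Christoffel's
treatment of a weight multiplied by a linear factor \cite[Section 2.5]{Szego}.

\begin{lem}\label{lem:chr}
For $\omega=0$, $s<0$ and $t\in\R$, we have $\phi(0)\ne0$ and
$\tilde D=D\,Q(0)/\phi(0)$.
\end{lem}

\begin{proof}
By \eqref{Yjump} and the bounds at the origin, the matrix
\[
\tilde Y\,\mathrm{diag}(-z,1)\,Y^{-1}=-z^{1/2}\,\tilde\Psi\sigma_3\Psi^{-1}
\]
is entire. By (b), its first row is $(O(1),\,i+o(1))$ at infinity, so this row
equals $(-p,i)$ for some $p=p(t)$. Hence $\lambda\tilde\phi=p\phi-\phi'$, and in
particular $\phi'(0)=p\phi(0)$. A nonzero solution of \eqref{lax} cannot vanish
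together with its $t$-derivative, so $\phi(0)\neq0$. It follows that
\[
p'=t+2u-p^2,\qquad \tilde\phi=k(\cdot,0)/\phi(0),\qquad
\tilde\phi'=-\phi-p\tilde\phi .
\]
Therefore $\big(\phi(\lambda)\tilde\phi(\xi)\big)'
=-\phi(\lambda)\phi(\xi)-\lambda\tilde\phi(\lambda)\tilde\phi(\xi)$. Integrating
with \eqref{kint}, we obtain
\[
-\lambda\,\tilde k(\lambda,\xi)=k(\lambda,\xi)-\phi(\lambda)\tilde\phi(\xi).
\]
The Fredholm series of the left side with weight $\rho$ agrees term by term with
that of $\tilde k$ with weight $\tilde\rho$. The right side is a rank one
perturbation of $k$. Thus $\tilde D=D(1+\ip{\tilde\phi}Q)=D\,Q(0)/\phi(0)$.
\end{proof}

Since $\tilde D\ne0$, the lemma shows that $w_2$ has no real poles. It also gives
$\tilde\sigma=\sigma+w_2-p$, and hence
\begin{equation}\label{sum}
\sigma'+\tilde\sigma'=2(u-V)+(t+2V-w_2^2)-(t+2u-p^2)=p^2-w_2^2 .
\end{equation}
By \eqref{HM}, $(p-p_0)'=-(p+p_0)(p-p_0)$. Both $p$ and $p_0$ are asymptotic to
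$-\sqrt t$ at $+\infty$, so a nonzero difference would grow faster than any power.
Thus $p=p_0$.

On even and odd functions, $K^{P2}_{\nu,s}$ acts through the kernels
$K^{P2}_\nu(\lambda,\xi)\pm K^{P2}_\nu(\lambda,-\xi)$ on $(0,s)$. By \eqref{K2}, the
substitution $\lambda\mapsto-2^{2/3}\lambda^2$ turns these into
$K^{P34}_{\alpha,0}$ and $K^{P34}_{\alpha+\frac12,0}$ on $(\hat s,0)$, with parameter
$\hat t=-2^{-1/3}t$. We apply \eqref{Dint} and \eqref{sum} with $\hat s$ in place of
$s$ to get
\[
\det[I-K^{P2}_{\nu,s}]=D(\hat t)\tilde D(\hat t)
=\exp\Big(\int_{\hat t}^\infty(\tau-\hat t)
\big(p_0^2(\tau)-w_2^2(\tau+\hat s)\big)\,d\tau\Big).
\]
The change of variable $\tau=-2^{-1/3}r$ gives \eqref{mainP2}. \qed

\end{document}
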